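\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tg}{T_{\rm g}}
\begin{document}
\begin{frontmatter}

\title{Galaxy Formation and Axion Quark Nugget dark matter:\\
self-consistent bounds on the cooling function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that axion quark nuggets (AQN) speed up the cooling of
ionized protogalactic gas by an order of magnitude or more, and so tie the
dark matter density to the visible one. That estimate leaves the nugget
temperature free. We close the problem by treating proton capture, the charge
and heat balance of a nugget, and the ionization of the gas together, and the
conclusion is reversed. We derive an exact identity for the AQN-induced change
of radiative cooling, and upper bounds on the potential and temperature of a
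nugget. For hydrogen at $3\cdot10^4$--$10^7$~K and
$10^{-4}$--$10^2~{\rm cm^{-3}}$, with nuggets of baryon charge $10^{25}$, the
fractional change of the net cooling rate lies between $-10^{-4}\chi$ and
$4\cdot10^{-10}\chi$, where $\chi=\rho_{\rm DM}/\rho_{\rm gas}$. This holds for
any spectrum of the annihilation products and any absorbed fraction. Even if
non-thermal processes charge the nuggets to a gigavolt, cooling is enhanced by
less than $3\cdot10^{-5}\chi$. We also estimate that thermally charged nuggets
fall short of the Galactic far-ultraviolet excess by more than three orders of
magnitude.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

In the $\Lambda$CDM cosmology dark matter (DM) supplies the potential wells and
atomic physics decides which of them become galaxies. Shock-heated gas
collapses when its cooling time is shorter than its dynamical time \cite{RO},
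and the cooling time does not involve the DM. Some observations have been read
as signs of a closer link. One is that the product
$\rho_{\rm DM}\rho_{\rm visible}$ at the core radius is nearly the same in
spirals of very different mass \cite{Salucci}.

Zhitnitsky \cite{Z23} proposed such a link within the axion quark nugget (AQN)
model \cite{Z03}. Negatively charged nuggets of antimatter capture protons,
which is argued to raise the neutral fraction of the gas and hence its line
cooling. The resulting cooling function, in units of
$10^{-24}~{\rm erg\,cm^3\,s^{-1}}$, is
\begin{equation}\label{old}
\Lambda\simeq 0.44\,T_5^{1/2}+34\,T_5^{-2}
\left(\frac{T}{10^5\,{\rm K}}\right)^{5/2}
\frac{\rho_{\rm DM}}{\rm GeV\,cm^{-3}},\qquad
T_5\equiv\frac{\Tg}{10^5\,{\rm K}} .
\end{equation}
Here $\Tg$ is the gas temperature and $T$ is the nugget temperature, assumed to
be $10^5$--$10^6$~K. Without nuggets the second term is $2.1\,T_5^{-7/6}$.

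Later work fixed $T$ by a heat balance but kept the same charge and capture
cross section \cite{Glow1}. This prescription underlies the current predictions
for large-scale structure and for the Galactic ultraviolet background
\cite{Glow1,Glow3,VW}, and AQN spectra are being compared with new data
\cite{Murthy}.

The closest work to ours is by Flambaum and Samsonov. For the solar corona they
pointed out that conservation of angular momentum makes capture much rarer than
Coulomb scattering \cite{FS22}. They estimated the surface potential by setting
it equal to $T$ or $2T$ \cite{FS21,FS22}. That estimate is not an upper bound,
since both plasma electrons and the thermal tail of the positrons can build a
much deeper potential. Charge equilibrium of a nugget was discussed earlier in
\cite{FLZ}. We also borrow the orbit theory of plasma probes \cite{ML}, the
current balance used for interstellar grains \cite{grains}, and the practice of
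comparing DM heating with gas cooling, as in \cite{WF}.

To our knowledge (\ref{old}) has not been revisited. We replace it with three
results:

1. An exact identity, Eq.~(\ref{identity}), for the response of radiative
cooling to any process that removes ions and atoms or ionizes the gas. It shows
that the enhancement in (\ref{old}) is absent even if the capture rate of
\cite{Z23} is granted.

2. Closed-form upper bounds, Eqs.~(\ref{Ubound}) and (\ref{Tbound}), on the
potential, temperature and capture rate of a nugget. They require neither its
work function nor the sticking probability of electrons.

3. A two-sided bound, Eq.~(\ref{main}), on the net cooling rate. It contains no
free temperature, and it includes the heating and ionization of the gas by the
annihilation products.

Section \ref{sec:AQN} treats a single nugget and Section \ref{sec:coupling}
treats the gas. Section \ref{sec:obs} draws the observational consequences, and
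Section \ref{sec:concl} summarizes and states the limits of the analysis.

\section{The AQN model in an ionized gas}\label{sec:AQN}

\subsection{Parameters and assumptions}\label{sec:basics}

An AQN is a lump of quark or antiquark matter, similar to Witten's nuggets
\cite{Witten} but held together by an axion domain wall. An antimatter nugget
is covered by a thin layer of positrons, the electrosphere. We use the standard
values
\begin{equation}
B=10^{25},\qquad M=Bm_p,\qquad R=2.25\cdot10^{-5}~{\rm cm}
\end{equation}
for the baryon charge, the mass and the radius, electrosphere included. We set
$\hbar=c=k_B=1$, write $m$ for the electron mass and $\alpha$ for the fine
structure constant, and measure the hydrogen density $n$ in ${\rm cm^{-3}}$ in
numerical formulae. The density of antimatter nuggets obeys
$n_N\le\chi n/B$, where $\chi\equiv\rho_{\rm DM}/\rho_{\rm gas}$.

The surface emissivity used in \cite{Z23,Glow1} is \cite{FZ}
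\begin{equation}\label{F}
F(T)=\frac{16\alpha^{5/2}}{3\pi}T^4\left(\frac Tm\right)^{1/4}
=1.8\cdot10^6\left(\frac{T}{\rm eV}\right)^{17/4}{\rm \frac{erg}{cm^2\,s}} .
\end{equation}
We need it only as a lower bound. It is a fraction
$2\cdot10^{-6}(T/{\rm eV})^{1/4}$ of the black-body flux. The competing model
of \cite{FS22} gives the larger fraction $5\cdot10^{-5}(\omega/{\rm eV})^{1/2}$
at frequency $\omega$, so our results cover both.

Our assumptions are the following.
\begin{itemize}
\item[(A1)] The gas is a uniform Maxwellian hydrogen plasma in ionization
equilibrium, transparent to its own radiation. Nuggets cross it at the virial
speed $u=\sqrt3\,s$, where
$s\equiv(\Tg/m_p)^{1/2}=2.87\cdot10^6\,T_5^{1/2}~{\rm cm/s}$. Emitted positrons
annihilate promptly. This is the setting of \cite{Z23}.
\item[(A2)] Outside $r=R$, particles move without collisions in a static,
central, monotonic potential. Its depth at $r=R$ for a proton or positron is
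$U$, with $0\le U\le1$~GeV. A proton that reaches $R$ is absorbed with
probability $f\ge0.1$, the lower of the two values used in \cite{Glow1}.
\item[(A3)] The nugget is in a steady state, is heated by the particles that
strike it, and radiates at least (\ref{F}). Its positrons are thermal with
$T<m$ and non-degenerate at $r=R$. Non-thermal emission of charge offsets at
most half of the proton current.
\end{itemize}
We call (A3) \emph{thermal charging}. The nugget charge in
\cite{Z23,Glow1,Glow3} is attributed entirely to thermal escape of positrons.
Numerical bounds refer to the domain
\begin{equation}\label{domain}
3\cdot10^4~{\rm K}\le\Tg\le10^7~{\rm K},\qquad
10^{-4}\le n\le10^2,\qquad \chi\le10^5 .
\end{equation}
It contains the benchmark of \cite{Z23}: $\Tg=10^5$~K, $n=1$, $\chi=5$.

\subsection{The capture rate}\label{sec:capture}

In \cite{Z23,Glow1} a proton counts as captured if its impact parameter is less
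than $R_{\rm cap}=RU/\Tg$. Such a proton is strongly deflected, but it usually
leaves again. Let $\bm v$ be its velocity in the gas frame, $\bm w=\bm v-\bm u$
its velocity relative to the nugget, and $b$ its impact parameter. By
conservation of energy and angular momentum it can reach $R$ only if
$b^2w^2\le R^2(w^2+2U/m_p)$. Attraction ensures that it does so if $b\le R$.
This gives the known limits \cite{ML,FS22}
\begin{equation}\label{OML}
\pi R^2w\le\sigma w\le\pi R^2g(w),\qquad g(w)\equiv w+\frac{2U}{m_pw}.
\end{equation}
The Maxwellian averages satisfy
\begin{equation}\label{avg}
\sqrt{8/\pi}\,s\le\la w\ra\le\sqrt{3s^2+u^2},\qquad
\la w^{-1}\ra=\frac1u\,{\rm erf}\!\left(\frac{u}{\sqrt2\,s}\right)
\le\frac{\sqrt{2/\pi}}{s}.
\end{equation}
The first inequality holds because $\la w\ra$ is convex and even in $\bm u$,
and the second is $\la w\ra^2\le\la w^2\ra$. The rate coefficient
$K=\la\sigma w\ra$ therefore obeys
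\begin{equation}\label{K}
\pi R^2\sqrt{8/\pi}\,s\le K\le\pi R^2s\,k,\qquad
k\equiv2.45+1.6\,\frac U{\Tg}.
\end{equation}
Atoms have the geometric cross section and obey the same bounds. Relativistic
kinematics multiplies $U$ in (\ref{K}) by $1+U/2m_p\le1.54$, which we include
when $U$ is large. A given proton or atom is destroyed at a rate no greater
than
\begin{equation}\label{gamma}
\gamma\equiv\frac{\chi n}{B}\,\pi R^2s\,k .
\end{equation}

We shall also need the thermal energy that these particles carry. Gaussian
integration by parts gives $\la v^2g\ra=3s^2\la g\ra+s^4\la\nabla_v^2g\ra$.
Here $\nabla_v^2g\le2/w$, and $2s^2\la w^{-1}\ra\le\la w\ra\le\la g\ra$ by
(\ref{avg}). Hence
\begin{equation}\label{carried}
\la\tfrac12m_pv^2\,\sigma w\ra\le2\Tg\cdot\pi R^2s\,k .
\end{equation}

\subsection{The charge and temperature of a nugget}\label{sec:charge}

A positron at $r=R$ escapes only if its kinetic energy $E$ exceeds $U$. By (A3)
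its occupation number is at most $e^{-E/T}$. The thermal escape rate is
therefore bounded by
\begin{equation}\label{Jplus}
J_+\le4\pi R^2\,\frac{m}{2\pi^2}\int_U^\infty Ee^{-E/T}dE
=\pi R^2\,\frac{2mT^2}{\pi^2}\left(1+\frac UT\right)e^{-U/T},
\end{equation}
where $2mT^2/\pi^2=4.04\cdot10^{29}(T/{\rm eV})^2~{\rm cm^{-2}s^{-1}}$. A work
function can only reduce $J_+$. Plasma electrons are repelled. Their density
equals the proton density $n_p$, so they are absorbed at a rate
\begin{equation}\label{Je}
J_e\le n_p\,\pi R^2\sqrt{8\Tg/\pi m}\;e^{-U/\Tg}.
\end{equation}
The motion of the nugget changes (\ref{Je}) by less than one per cent for
$U\le7.5\,\Tg$, which the rounding below allows for.

In a steady state the proton current must be cancelled, so (A3) requires
$J_e+J_+\ge\frac12fn_pK$. Absorbed atoms bring no negative charge and do not
weaken this inequality. By (\ref{K}), at least one of $J_e$ and $J_+$ is then
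no smaller than $0.025\,n_p\pi R^2\sqrt{8/\pi}\,s$.
\begin{itemize}
\item If it is $J_e$, then $e^{U/\Tg}\le40\sqrt{m_p/m}$, so $U<7.5\,\Tg$.
\item If it is $J_+$, then $J_+/\pi R^2>6~{\rm cm^{-2}s^{-1}}$ throughout
(\ref{domain}). Here we used $n_p>0.99\,n$, which is derived after
Eq.~(\ref{ybound}) from (A1) and (A2) alone. For $U\ge100\,T$ and $T<m$,
Eq.~(\ref{Jplus}) allows less than $0.5~{\rm cm^{-2}s^{-1}}$. So $U<100\,T$.
\end{itemize}
In either case
\begin{equation}\label{Ubound}
U<\max\{7.5\,\Tg,\;100\,T\}.
\end{equation}
The charge $Q=1.5\cdot10^6(T/{\rm eV})^{5/4}$ used in \cite{Z23} corresponds to
$U=\alpha Q/R\approx10^4\,T$ at $T\sim1$~eV. That number counts the
non-degenerate positrons in the electrosphere. Only a small fraction of them can
leave before the growing potential holds back the rest.

We now eliminate $T$. An annihilation releases at most $2(m_p+m)=1.88$~GeV. We
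round this up to $E_a=2$~GeV, and the margin covers the kinetic energy of all
incident particles. The heat balance gives $4F(T)\le E_a\,n\,s\,k$, that is,
\begin{equation}\label{heat}
(T/{\rm eV})^{17/4}\le1.28\cdot10^{-3}\,n\,T_5^{1/2}\,k .
\end{equation}
If $U\le7.5\,\Tg$, then $k\le14.5$ and (\ref{heat}) bounds $T$ directly.
Otherwise $k\le1.93\,U/\Tg<193\,T/\Tg$ by (\ref{Ubound}), and (\ref{heat})
becomes $(T/{\rm eV})^{13/4}\le0.029\,n\,T_5^{-1/2}$. Combining the two cases,
\begin{equation}\label{Tbound}
\frac{T}{\rm eV}\le\max\Big\{0.40\,\big(nT_5^{1/2}\big)^{4/17},\;
0.34\,\big(nT_5^{-1/2}\big)^{4/13}\Big\},\qquad
k\le\max\Big\{14.5,\;7.6\,n^{4/13}T_5^{-15/13}\Big\}.
\end{equation}
The size of the nugget has dropped out. Throughout (\ref{domain}) we have
$T<2.1$~eV and $U<7$~keV. At the benchmark $T\le0.40$~eV, whereas \cite{Z23}
assumes $T\ge8.6$~eV and Eq.~(3.16) of \cite{Glow1} gives about $40$~eV. At
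that point the two sides of (\ref{K}) also fix $K$ to within a factor of ten.

We close this section with order-of-magnitude checks of (A2) and (A3), which
are not part of the derivation.
\begin{itemize}
\item Collisions can trap ions and raise the current above (\ref{K})
\cite{Lampe}. The screening cloud holds at most about $Q$ protons, each
colliding at a rate $\nu\sim5\cdot10^{-8}\,nT_5^{-3/2}~{\rm s^{-1}}$. The ratio
of $Q\nu$ to $n\pi R^2sk$ is $\lesssim10^{-2}/T_5$ for any $Q$.
\item A passing proton radiates an energy $\lesssim\alpha/R\sim10^{-2}$~eV,
too little to bind a typical proton.
\item The charge relaxes in a time $Q/(fnK)\lesssim10^7\,n^{-1}$~s, and the
temperature in $10^8$--$10^{12}$~s \cite{Glow1}. The dynamical time is about
$10^{15}$~s at the benchmark.
\end{itemize}

\section{Coupling of the nuggets to the gas}\label{sec:coupling}

\subsection{Cooling without nuggets. Notation.}\label{sec:standard}

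Let $n_0$ be the density of atoms, and put $x=n_p/n$ and $y=n_0/n=1-x$. For
recombination and collisional ionization we use the standard fits \cite{rates},
with $\Tg$ in kelvin and the coefficients in ${\rm cm^3\,s^{-1}}$:
\begin{equation}\label{rates}
\alpha_r=\frac{8.4\cdot10^{-11}\,\Tg^{-1/2}(\Tg/10^3)^{-0.2}}
{1+(\Tg/10^6)^{0.7}},\qquad
C=\frac{5.85\cdot10^{-11}\,\Tg^{1/2}e^{-157809/\Tg}}{1+T_5^{1/2}} .
\end{equation}
The coefficient of excitation cooling is
$7.5\cdot10^{-19}e^{-118348/\Tg}/(1+T_5^{1/2})~{\rm erg\,cm^3\,s^{-1}}$. The
radiative loss per unit volume can then be written as
\begin{equation}\label{L}
L=\epsilon\,Cn_0n_p+\lambda n_p^2,\qquad
\epsilon=E_0\left[1+588\,\Tg^{-1/2}e^{39461/\Tg}\right],\qquad
E_0=13.6~{\rm eV}.
\end{equation}
Here $\epsilon$ is the energy lost to excitation and ionization per collisional
ionization. It decreases with $\Tg$ from $186$~eV at the lower end of
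(\ref{domain}). The coefficient $\lambda$ describes bremsstrahlung and
recombination. We need only that, in ${\rm erg\,cm^3\,s^{-1}}$,
\begin{equation}
\lambda_{\rm ff}\equiv1.4\cdot10^{-27}\,\Tg^{1/2}\le\lambda\le10^{-23}.
\end{equation}
Without nuggets the equilibrium is
\begin{equation}\label{L0}
y_0=1-x_0=\frac{\alpha_r}{\alpha_r+C},\qquad
L_0=(\epsilon\alpha_r+\lambda)\,n^2x_0^2 .
\end{equation}
In the domain (\ref{domain}), $C\ge3.4\cdot10^{-11}~{\rm cm^3\,s^{-1}}$,
$y_0<0.0067$ and $x_0^2>0.986$. A cloud with net cooling rate ${\cal L}$
collapses if
\begin{equation}\label{R}
{\cal R}\equiv t_{\rm cool}/t_{\rm dyn}\le1,\qquad
t_{\rm cool}=3n\Tg/2{\cal L}.
\end{equation}

At the benchmark the recombination time is
$1/(\alpha_rn)=1.1\cdot10^{13}$~s. The value $5.8\cdot10^{19}$~s used in
\cite{Z23} corresponds to $n\approx2\cdot10^{-7}$. The density cancels in
(\ref{L0}), but it does not cancel when recombination is compared with capture.

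\subsection{Cooling with nuggets. An exact identity.}\label{sec:identity}

Equation (\ref{old}) was obtained by adding the capture rate to the
recombination rate. The two processes enter the kinetics differently, because
recombination produces an atom and capture does not.

Let protons and atoms be destroyed at rates $\gamma_p,\gamma_0\in[0,\gamma]$.
Let $S\ge0$ be the rate per unit volume at which annihilation products ionize
atoms. Then
\begin{equation}\label{kin}
\dot n_0=\alpha_rn_p^2-Cn_0n_p-\gamma_0n_0-S,\qquad
\dot n=-\gamma_pn_p-\gamma_0n_0 .
\end{equation}
Integrating the first equation gives, in or out of equilibrium,
\begin{equation}\label{budget}
\int_0^tCn_0n_p\,dt'\le n_0(0)+\int_0^t\alpha_rn_p^2\,dt' .
\end{equation}
Line cooling is thus limited by the supply of atoms, to which capture adds
nothing.

For the neutral fraction, (\ref{kin}) gives
\begin{equation}\label{ydot}
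n\dot y=\alpha_rn_p^2-Cn_0n_p-D,\qquad D\equiv S-(\gamma_p-\gamma_0)\,nxy .
\end{equation}
The equilibrium condition $\dot y=0$ has two equivalent forms,
\begin{equation}\label{eq}
Cn_0n_p=\alpha_rn^2x^2-D,\qquad n^2x\,(\alpha_r+C)(x-x_0)=D .
\end{equation}
The first turns (\ref{L}) into
$L=(\epsilon\alpha_r+\lambda)n^2x^2-\epsilon D$. Subtracting (\ref{L0}) and
using the second, we obtain the exact result
\begin{equation}\label{identity}
\boxed{\;L-L_0=-\epsilon_*D,\qquad
\epsilon_*=\epsilon-\left(1+\frac{x_0}{x}\right)
\frac{\epsilon\alpha_r+\lambda}{\alpha_r+C}\;}
\end{equation}

Since $D\ge-\gamma nxy$, the second form in (\ref{eq}) also gives
\begin{equation}\label{ybound}
y\le\frac{y_0}{1-\zeta},\qquad\zeta\equiv\frac{\gamma}{n(\alpha_r+C)},
\end{equation}
provided $\zeta<1$. Even for $U=1$~GeV, Eq.~(\ref{gamma}) gives
$\gamma/n<3\cdot10^{-19}\chi~{\rm cm^3\,s^{-1}}$. Hence $\zeta<10^{-3}$ and
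$y<0.007$ throughout (\ref{domain}). Moreover
$\lambda/(\alpha_r+C)<0.014\,E_0$, so that
\begin{equation}\label{eps}
0.95\,\epsilon<\epsilon_*<\epsilon,\qquad
\epsilon y<1.4~{\rm eV}<\Tg .
\end{equation}

Equations (\ref{identity})--(\ref{eps}) and
$L_0\ge\epsilon\alpha_rn^2x_0^2$ now imply
\begin{equation}\label{nogo}
L-L_0\le\epsilon y\,\gamma n,\qquad
\frac{L-L_0}{L_0}\le\frac{\zeta}{(1-\zeta)\,x_0^2}.
\end{equation}
This argument uses only the size of $\gamma$ and not its origin. We may
therefore insert the rate of \cite{Z23} itself,
$\gamma=2\cdot10^{-19}~{\rm s^{-1}}$ for $T=\Tg=10^5$~K and
$\rho_{\rm DM}=1~{\rm GeV\,cm^{-3}}$. At $n=1$ the radiative loss then grows by
at most about one part in $10^{10}$, where (\ref{old}) predicts a factor of
$14$.

\subsection{Cooling with nuggets. The full energy balance.}\label{sec:net}

The nuggets also exchange energy with the gas directly. We write the net
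cooling rate as
\begin{equation}
{\cal L}=L+L_s-H,
\end{equation}
where $L_s$ is the thermal energy taken from the gas by particles that strike a
nugget or annihilate, and $H$ is all the heat given to the gas.

There are three contributions to $L_s$:
\begin{itemize}
\item Protons and atoms remove at most $2\Tg\gamma n$, by (\ref{carried}).
\item Electrons remove at most the energy flux that they would bring to an
uncharged sphere. Per nugget this is
$2\Tg\,n\pi R^2\sqrt{8\Tg/\pi m}<140\,\Tg\,n\pi R^2s$.
\item The positron that balances the charge of a captured proton annihilates
with a plasma electron. The annihilation rate does not grow with relative
speed, so a thermalized pair removes at most $3\Tg$ on average.
\end{itemize}
Their sum obeys
\begin{equation}\label{Ls}
0\le L_s\le(5+140/k)\,\Tg\,\gamma n .
\end{equation}

Particles that miss the nugget scatter elastically, and this always heats the
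gas. Averaged over azimuth, a proton deflected through an angle $\vartheta$
gains the energy $-m_p(1-\cos\vartheta)\,\bm u\cdot\bm w$ in the gas frame. At
fixed $w$ the Maxwellian weight is proportional to $e^{-\bm u\cdot\bm w/s^2}$,
so the mean gain is non-negative. The same holds for electrons. Therefore
$H\ge0$.

The elastic heating is also small. The transport cross section is
$4\pi(RU/m_pw^2)^2\ln\Lambda_C$, with Coulomb logarithm $\ln\Lambda_C<30$.
Newton's shell theorem gives
$\la-\bm u\cdot\bm w/w^3\ra={\rm Prob}(v<u)/u\le\la w^{-1}\ra$. By (\ref{avg})
the protons gain at most $2U\ln\Lambda_C\,\gamma n$, and electrons add a few
per cent to this bound. For $U<7$~keV the result is below
$(0.5~{\rm MeV})\,\gamma n$, well within the margin left in $E_a$.

Each ionization costs at least $E_0$, and the cloud cannot absorb more than its
nuggets release. Under thermal charging we therefore have
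\begin{equation}\label{P}
H+E_0S\le E_a\gamma n=\eta\,\chi k\,\lambda_{\rm ff}n^2,\qquad
\eta\equiv\frac{\pi R^2sE_a}{B\lambda_{\rm ff}}=3.3\cdot10^{-6}.
\end{equation}
This needs no knowledge of the spectrum or of radiative transfer. The number
$\eta$ is independent of temperature, since $s$ and $\lambda_{\rm ff}$ both
scale as $\Tg^{1/2}$.

We can now bound ${\cal L}$ from above. From (\ref{eps}), (\ref{nogo}),
(\ref{Ls}) and $H\ge0$ we get ${\cal L}-L_0\le(6+140/k)\Tg\gamma n$. Dividing
by $L_0\ge\lambda_{\rm ff}n^2x_0^2$ gives
\begin{equation}\label{upper}
\frac{{\cal L}-L_0}{L_0}\le\frac{\eta\chi}{x_0^2}\,\frac{(6k+140)\,\Tg}{E_a}.
\end{equation}
By (\ref{Tbound}), $(6k+140)\Tg<0.2$~MeV in the domain (\ref{domain}). The
right side is then less than $4\cdot10^{-10}\chi$.

For the bound from below we use $D\le S+\gamma ny$, $L_s\ge0$ and
$\epsilon\ge E_0$. They give
$L_0-{\cal L}\le(\epsilon/E_0)(H+E_0S+E_0y\gamma n)$. The last term again fits
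within the margin in $E_a$. By (\ref{P}),
\begin{equation}\label{lower}
\frac{L_0-{\cal L}}{L_0}\le\frac{\eta\chi}{x_0^2}\,kr,\qquad
r\equiv\frac{(\epsilon/E_0)\,\lambda_{\rm ff}}{\epsilon\alpha_r+\lambda_{\rm ff}}
\le\min\left\{\frac{\epsilon}{E_0},\;
\frac{\lambda_{\rm ff}}{E_0\alpha_r}\right\}.
\end{equation}
The first entry of the minimum decreases with $\Tg$. The second equals
$0.192\,T_5^{6/5}[1+(T_5/10)^{0.7}]$ and increases. At $T_5=4.5$ they are
$1.96$ and $1.84$, so $r<2$ at all temperatures.
\begin{itemize}
\item If $k\le14.5$, then $kr<29$.
\item If $k>14.5$, then (\ref{Tbound}) and $n\le10^2$ give
$k\le31.4\,T_5^{-15/13}$, which forces $T_5<2$. In that range
$r<0.26\,T_5^{6/5}$, so $kr<9$.
\end{itemize}
Since $29\,\eta/x_0^2<10^{-4}$, we arrive at our main result. Under
(A1)--(A3), everywhere in the domain (\ref{domain}),
\begin{equation}\label{main}
\boxed{\;-10^{-4}\,\frac{\rho_{\rm DM}}{\rho_{\rm gas}}\;\le\;
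\frac{{\cal L}-L_0}{L_0}\;\le\;
4\cdot10^{-10}\,\frac{\rho_{\rm DM}}{\rho_{\rm gas}}\;}
\end{equation}
For other nugget sizes both coefficients scale as $R^2/B\propto B^{-1/3}$. The
limit $B\ge3\cdot10^{24}$ quoted in \cite{Z23} allows them to grow by at most a
factor of $1.5$.

The derivation of (\ref{upper}) did not use (A3). Inserting the largest
potential allowed by (A2) gives $(6k+140)\Tg<15$~GeV. Thus for any charging
mechanism, nugget temperature and emissivity,
\begin{equation}\label{robust}
\frac{{\cal L}-L_0}{L_0}\le3\cdot10^{-5}\,
\frac{\rho_{\rm DM}}{\rho_{\rm gas}}\qquad(U\le1~{\rm GeV}).
\end{equation}
The ceiling on $U$ is generous, since no product of a $p\bar p$ annihilation at
rest has enough kinetic energy to climb out of a deeper well.\footnote{The
prompt annihilation in (A1) is not essential. Slow positrons annihilate with a
rate coefficient of at least about $7.5\cdot10^{-15}~{\rm cm^3\,s^{-1}}$. Their
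abundance relative to electrons, and so roughly their share of the cooling, is
then $\lesssim10^{-11}\chi$ for thermal charging and
$\lesssim4\cdot10^{-5}\chi$ at $U=1$~GeV.}

\section{Observable consequences}\label{sec:obs}

\subsection{Can the correlation between DM and visible matter emerge?}

Let ${\cal R}_0$ be the ratio (\ref{R}) for collisionless DM. Then
${\cal R}/{\cal R}_0=L_0/{\cal L}$, and for $\chi=5$ Eq.~(\ref{main}) gives
\begin{equation}
1-2\cdot10^{-9}\le{\cal R}/{\cal R}_0\le1+6\cdot10^{-4}.
\end{equation}
Even for $\chi=100$ the criterion shifts by at most about one per cent. In
\cite{Z23} the product $\rho_{\rm DM}\rho_{\rm gas}$ enters the criterion
because the second term of (\ref{old}) dominates. By (\ref{main}) and
(\ref{robust}) there is no such dominant term, so this explanation of the
correlation in \cite{Salucci} fails.

A direct force on the nuggets is also too weak. At the benchmark
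$K\le0.07~{\rm cm^3\,s^{-1}}$, so a nugget is struck by at most about
$3\cdot10^{-9}B$ protons in the age of the Universe. Suppose that each
annihilation gave it a recoil $E_a$ in the same direction, an allowance that
also covers the Coulomb drag of Section \ref{sec:net}. Its velocity would
change by $2$~m/s, against a virial speed of $50$~km/s. This cannot turn a cusp
into a core.

\subsection{Emission from early galaxies}

Equation (\ref{P}) limits the bolometric output of the nuggets to $\eta\chi k$
times the bremsstrahlung of the surrounding gas. At the benchmark this ratio is
below $3\cdot10^{-4}$. Equivalently, the output is below
$4\cdot10^{-5}L_\odot$ per solar mass of gas. Young stellar populations emit
well over $1\,L_\odot$ per solar mass. Nuggets in such gas therefore cannot
supply the boost of the ultraviolet luminosity by a factor of about $2.5$ that
\cite{Z23} considered for the JWST galaxies.

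\subsection{The far-ultraviolet excess in the Milky Way}

The local interstellar medium lies partly outside (\ref{domain}), so this
subsection is an estimate. We adopt the inputs of \cite{Glow3}:
$\rho_{\rm DM}=0.42~{\rm GeV\,cm^{-3}}$, mean densities $n_p=0.018$ and
$n_0=0.195$, and a path length $\ell=0.6$~kpc. The nugget velocities are
Gaussian, with mean $220$~km/s and dispersion $156$~km/s per component.

For $\Tg\le10^6$~K these inputs give $\la w\ra\le390$~km/s and
$\la w^{-1}\ra\le(260~{\rm km/s})^{-1}$. We allow $U=1$~keV, which is at least
the right side of (\ref{Ubound}) for $\Tg\le10^6$~K and $T\le10$~eV. Then
$\la g\ra\le1130$~km/s. Even if all the DM consists of antimatter nuggets,
their intensity summed over all frequencies is
\begin{equation}\label{FUV}
I\lesssim\frac{\ell}{4\pi}\,\frac{\rho_{\rm DM}}{M}\,\pi R^2E_a
\big(n_p\la g\ra+n_0\la w\ra\big)
\approx3\cdot10^{-10}~{\rm\frac{erg}{cm^2\,s\,sr}} .
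\end{equation}
This expression is linear in the gas density, so clumping does not raise it as
long as $U\le1$~keV.

The excess to be explained is about $200$ photons
${\rm cm^{-2}s^{-1}sr^{-1}}$\AA$^{-1}$ over $1350$--$1750$~\AA\ \cite{Glow3},
or $1\cdot10^{-6}~{\rm erg\,cm^{-2}s^{-1}sr^{-1}}$. That is about $3000$ times
(\ref{FUV}). The agreement found in \cite{Glow3} rests on the cross section
$\pi R_{\rm cap}^2$, which violates (\ref{OML}).

\section{Concluding remarks and open questions}\label{sec:concl}

\subsection{Summary of results}

Equation (\ref{main}) replaces the estimate (\ref{old}), and Table~\ref{tab}
compares the two. The enhancement of cooling fails for two separate reasons.
Capture supplies no atoms, whatever its cross section. The cross section itself
is held near the geometric value by angular momentum and charge balance. As far
as the cooling of ionized halo gas is concerned, AQNs act as ordinary cold DM.

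\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline\hline
Quantity & Ref.~\cite{Z23} & This work\\
\hline
nugget temperature $T$ & $8.6$~eV (assumed) & $\le0.40$~eV\\
potential depth $U$ & $140$~keV & $\le65$~eV\\
capture coefficient $K$ $({\rm cm^3\,s^{-1}})$ & $2\cdot10^{6}$ & $\le0.07$\\
cooling ratio ${\cal L}/L_0$ & $\approx60$ &
between $0.9995$ and $1+2\cdot10^{-9}$\\
\hline
\end{tabular}
\caption{Results at the benchmark $\Tg=10^5$~K, $n=1~{\rm cm^{-3}}$,
$\chi=5$.}
\label{tab}
\end{table}

\subsection{Scope and possible tests}

These results do not exclude AQNs as the DM, and they do not bear on the
model's account of $\Omega_{\rm DM}\sim\Omega_{\rm visible}$. Like \cite{Z23},
we have treated pure hydrogen. Helium and metals add to $L_0$ and we expect
them to change only the constants, but we have not shown this. We have not
treated magnetized or positively charged nuggets. Our bounds also leave out
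mostly neutral gas near $10^4$~K. There the identity (\ref{identity}) still
holds, but $\epsilon_*$ can be negative, so that extra ionization helps the gas
to cool.

Within (A2), a bright AQN glow requires strong non-thermal charging. By
(\ref{FUV}), the Galactic excess would need $U\gtrsim20$~MeV even if all the
annihilation energy came out in the observed band. Charge balance would then
require the nugget to eject, on average, one net positive charge with more than
$20$~MeV for every proton it captures. This is a definite question about
annihilation at the surface of quark matter, and a microscopic calculation
could settle it. By (\ref{robust}), even a positive answer would not make the
ionized gas cool appreciably faster.

\end{document}
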